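\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PS{{\mathcal P}}
\def\s{{\mathfrak s}}

\begin{document}

\title[Spherical and reducible Dehn fillings]{Spherical manifolds that occur together with a reducible Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang showed that each of the five types of finite Dehn filling occurs on a
hyperbolic manifold which also has a reducible filling. We ask which
individual spherical manifolds occur. Every manifold of tetrahedral,
octahedral or icosahedral type other than the Poincar\'e sphere occurs on
hyperbolic manifolds of arbitrarily large volume, together with a connected
sum of two lens spaces. The Poincar\'e sphere never occurs together with a
connected sum of spherical manifolds. We also realize infinitely many
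manifolds of cyclic and of dihedral type, each with unbounded volumes.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable $3$-manifold whose boundary is a torus. We
write $M(r)$ for its Dehn filling along a slope $r$, and $\Delta(r_1,r_2)$
for the geometric intersection number of two slopes. We call $M$
\emph{hyperbolic} if its interior carries a complete hyperbolic metric of
finite volume. Boyer, Gordon and Zhang \cite{BGZ} proved that if $M$ is
hyperbolic, $M(r_1)$ is reducible and $\pi_1(M(r_2))$ is finite, then
$\Delta(r_1,r_2)=1$.

A closed $3$-manifold with finite fundamental group is spherical. It is of
\emph{cyclic} type if it is $S^3$ or a lens space. Otherwise it is Seifert
fibered of the form $S^2(2,2,n)$, $S^2(2,3,3)$, $S^2(2,3,4)$ or
$S^2(2,3,5)$, and is of \emph{dihedral}, \emph{tetrahedral},
\emph{octahedral} or \emph{icosahedral} type respectively. Each type
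contains infinitely many manifolds. The earlier results closest to ours are
as follows.

(1) Kang \cite{K} proved that every type occurs on a hyperbolic manifold
with a reducible filling, extending examples of Boyer and Zhang \cite{BZ}
and of Eudave-Mu\~noz and Wu \cite{EW}. He gave infinitely many hyperbolic
manifolds for the cyclic, dihedral and octahedral types, one for the
tetrahedral type, and finitely many for the icosahedral type.

(2) Baker \cite{B3} showed that for $|r|,|s|\geq2$ infinitely many lens
spaces contain a hyperbolic knot with a surgery to $L(r,1)\#L(s,1)$.
Gainullin \cite{Ga} found an example outside this family. The question of
which $3$-manifolds contain no hyperbolic knot with a reducible surgery is
raised in \cite[Question 4]{BH}.

(3) Greene \cite{Gr} proved that no hyperbolic knot in $S^3$ has a surgery
to a connected sum of lens spaces. For the Poincar\'e sphere, Caudell
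\cite{C1,C2} excluded three or more lens space summands. For two lens space
summands he left the slope $2g-1$ open, where $g$ is the genus of the knot.

We say that a manifold $Y$ is \emph{realized with unbounded volume} if there
are hyperbolic manifolds $M$ of arbitrarily large volume, with slopes
$r_1,r_2$ at distance $1$, such that $M(r_1)$ is a connected sum of two lens
spaces and $M(r_2)\cong Y$. Our main theorem replaces the types in Kang's
theorem by individual manifolds.

\begin{theorem}\label{main}
Let $Y$ be of tetrahedral, octahedral or icosahedral type. The following are
equivalent.
\begin{itemize}
\item[(1)] $Y$ is not the Poincar\'e homology sphere.
\item[(2)] $Y$ is realized with unbounded volume.
\item[(3)] Some hyperbolic manifold has one Dehn filling homeomorphic to $Y$
and another that is a non-trivial connected sum of spherical manifolds.
\end{itemize}
\end{theorem}

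Sums of spherical manifolds are a natural class here. They account for all
the reducible fillings with $b_1=0$ in Dunfield's census \cite{D}. They are
$L$-spaces in the sense of Heegaard Floer homology, so the implication
$(3)\Rightarrow(1)$ follows from the next theorem.

\begin{theorem}\label{poincare}
Suppose that a surgery on a hyperbolic knot in the Poincar\'e sphere is a
reducible $L$-space. Then it has exactly two prime summands. One is a lens
space, and the other has infinite fundamental group.
\end{theorem}

For the other two types we prove the following.

\begin{theorem}\label{others}
The following manifolds are realized with unbounded volume.
\begin{itemize}
\item[(1)] Some lens space of order $n$, for each $n\geq5$ that is coprime
to $6$, or is $2$ modulo $4$, or is $\pm3$ modulo $9$. This includes every
squarefree $n\geq5$.
\item[(2)] Every $S^2(2,2,3)$ and every $S^2(2,2,4)$.
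\item[(3)] Every $S^2(2,2,n)$ with $n\geq3$ and $|H_1|=4d$, where $d\geq3$
is odd and $n\equiv\pm2\pmod d$.
\end{itemize}
\end{theorem}

Two questions remain open. We do not decide whether a hyperbolic knot in the
Poincar\'e sphere can have a reducible surgery of some other kind; this is
the analogue of the Cabling Conjecture. And the conditions in Theorem
\ref{others} are only shown to be sufficient.

Section 2 constructs hyperbolic knots with reducible surgeries in fillings
of once-punctured torus bundles. Sections 3 and 4 apply the construction to
the cyclic and dihedral types, and Section 5 to the other three types.
Section 6 proves Theorem \ref{poincare}.

Throughout, $S^3$ and $S^1\times S^2$ are not counted as lens spaces, and
$D^2(a,b)$ is a Seifert fibered space over the disk with exceptional fibers
of orders $a$ and $b$. We use the Geometrization Theorem freely.

\section{Knots in once-punctured torus bundles}

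In this section we give the construction used for all five types. Curves on
genus one fibers were used by Berge \cite{Be} to produce lens space
surgeries. Baker used them in \cite{B1} to obtain large volumes, and in
\cite{B3} with a reducible ambient manifold. We follow these ideas, but fill
the bundle along a slope at distance at least $2$ from the boundary of the
fiber. For such fillings that are lens spaces, compare \cite{B2}.

Let $T$ be a torus with an open disk removed. For $\phi\in SL_2(\Z)$, viewed
as a mapping class of $T$, put
$N_\phi=T\times[-1,1]/(x,1)\sim(\phi(x),-1)$. Let $s$ be a slope on
$\partial N_\phi$ and $d=\Delta(s,\partial T)$. Since
$H_1(N_\phi)=\Z\oplus\operatorname{coker}(\phi-I)$, we have
\begin{equation}\label{order}
|H_1(N_\phi(s))|=d\,|2-\operatorname{tr}\phi|,
\end{equation}
where the value $0$ means that the group is infinite.

\begin{lemma}\label{fill}
Let $K$ be a non-separating curve on a fiber, and let
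$Q=\Delta(K,\phi(K))$. If $d,Q\geq2$, then surgery on $K\subset N_\phi(s)$
along the framing given by the fiber is a connected sum of lens spaces of
orders $Q$ and $d$.
\end{lemma}

\begin{proof}
The surgery on $N_\phi$ can be performed by cutting along the fiber,
attaching a $2$-handle along each of the two copies of $K$, and gluing the
two resulting disks. The two copies lie at opposite ends of $T\times I$, and
their slopes are at distance $Q$. So $T\times I$ with the two handles is a
once-punctured lens space $L$ of order $Q$. Its boundary sphere consists of
$\partial T\times I$ and the two disks. Gluing the disks gives
$L\#(S^1\times D^2)$, where the solid torus has meridian $\partial T$.
Filling along $s$ turns this solid torus into a lens space of order $d$.
\end{proof}

\begin{theorem}\label{bundle}
If $\phi\neq\pm I$ and $d\geq2$, then $N_\phi(s)$ is realized with unbounded
volume.
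\end{theorem}

To prove this, choose a slope $u$ on $T$ with $\phi(u)\neq u$, and a slope
$v$ with $\Delta(u,v)=1$. Put $b_i=u$ for even $i$ and $b_i=v$ for odd $i$.
For $m\geq1$ consider the link in $N_\phi$ consisting of $b_m\times\{0\}$
and the curves
\[
b_i^{\pm}=b_i\times\{\pm(m-i)/(m+1)\},\qquad 0\leq i<m.
\]
Let $E_m$ be its exterior, and $E_m(s)$ the filling of $\partial N_\phi$
along $s$.

\begin{lemma}\label{hyp}
For large $m$ the manifold $E_m(s)$ is hyperbolic, and its volume tends to
infinity with $m$.
\end{lemma}

\begin{proof}
For distinct slopes $x,y$ on $T$, let $B(x,y)$ be
$\operatorname{int}T\times[0,1]$ with $x\times\{0\}$ and $y\times\{1\}$
removed. It has a finite volume hyperbolic structure with totally geodesic
boundary consisting of two thrice-punctured spheres, and with rank one cusps
at $x$, $y$ and $\partial T$. This is the convex core of the punctured torus
group with end invariants $x$ and $y$; see \cite{Mi}.

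The fibers containing the link components cut the interior of $E_m$ into
$2m$ copies of $B(u,v)$, up to reflection, and one copy of $B(\phi(u),u)$.
Every homeomorphism of a thrice-punctured sphere is isotopic to an isometry,
so the blocks can be glued isometrically. A cross-section of a rank one cusp
is a flat annulus whose two boundary circles are geodesics of equal length.
Cross-sections of the same circumference therefore fit together to form flat
tori. Thus $E_m$ has a complete hyperbolic structure, of volume at least
$2m\operatorname{vol}B(u,v)$.

Fix a circumference so small that the corresponding neighborhood of the cusp
$\partial T$ is embedded in both kinds of block. Let $h>0$ be the width of
its cross-section in $B(u,v)$. In $E_m$ we obtain an embedded cusp
neighborhood on whose boundary $s$ has length $\ell\geq2mh$. By
\cite[Theorem 1.1]{FKP}, if $\ell>2\pi$ then $E_m(s)$ is hyperbolic, with
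volume at least $(1-(2\pi/\ell)^2)^{3/2}\operatorname{vol}E_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Fix a large $m$. Fill each $b_i^{\pm}$ along the slope $\pm1/k$, relative to
the framing given by the fiber, and call the result $M_k$. By Lemma
\ref{hyp} and Thurston's Dehn surgery theorem, $M_k$ is hyperbolic for large
$k$, and its volume tends to that of $E_m(s)$.

The surgeries on $b_0^-$ and $b_0^+$ reglue two fibers by mutually inverse
powers $\tau_{b_0}^{\pm k}$ of a Dehn twist. They cancel by a homeomorphism
that twists the region between the two fibers and is the identity on
$\partial N_\phi$. Repeating this for $b_1^\pm,\dots,b_{m-1}^\pm$ shows that
$M_k$ is the exterior in $N_\phi(s)$ of the curve
\[
K=\tau_{b_0}^k\tau_{b_1}^k\cdots\tau_{b_{m-1}}^k(b_m)\subset T\times\{0\},
\]
for a suitable sign convention for $\tau$. The class of $K$ in $H_1(T)$ is a
polynomial in $k$ with leading term $\pm k^mu$. Hence
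$\Delta(K,\phi(K))\sim k^{2m}\Delta(u,\phi(u))$ tends to infinity with $k$.
Now apply Lemma \ref{fill}. The framing slope has distance $1$ from the
meridian of $K$.
\end{proof}

\section{Cyclic Dehn fillings}

In this section we use monodromies of finite order. If $\phi$ has order
$o=6$, $4$ or $3$, then $N_\phi$ is $D^2(2,3)$, $D^2(2,4)$ or $D^2(3,3)$
respectively, and $2-\operatorname{tr}\phi$ is $1$, $2$ or $3$. Note that
each of $D^2(2,3)$ and $D^2(2,4)$ denotes a single manifold, up to a
homeomorphism that may reverse orientation.

\begin{proof}[Proof of Theorem \ref{others}(1)]
A regular Seifert fiber $h$ on $\partial N_\phi$ has
$\Delta(h,\partial T)=o$. The only units modulo $o$ are $\pm1$, so there is
a basis $\mu_0,\partial T$ of $H_1(\partial N_\phi)$ with
$h=o\mu_0\pm\partial T$. For every $d\equiv\pm1\pmod o$ there is therefore a
slope $s$ with $\Delta(s,\partial T)=d$ and $\Delta(s,h)=1$. If $d\geq2$,
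then $N_\phi(s)$ is a lens space, of order $d$, $2d$ or $3d$ by
\eqref{order}. These are the orders listed, and Theorem \ref{bundle}
applies.
\end{proof}

\section{Dihedral Dehn fillings}

In this section we prove the rest of Theorem \ref{others}. Let $J$ be the
orientable twisted $I$-bundle over the Klein bottle. On $\partial J$, let
$f$ be the fiber of the Seifert fibration $D^2(2,2)$ and $u$ the rational
longitude, so that $\Delta(f,u)=1$. For $n\geq2$ and $d\geq1$ coprime, the
two fillings $J(df\pm nu)$ are homeomorphic, have the form $S^2(2,2,n)$, and
have $|H_1|=4d$. Every manifold of dihedral type arises in this way.

\begin{lemma}\label{prism}
Let $\phi=-\tau_u^k$ and let $d$ be odd and positive. For each sign there is
a slope $s$ with $\Delta(s,\partial T)=d$ such that
$N_\phi(s)\cong J(df+(kd\pm2)u)$.
\end{lemma}

\begin{proof}
The monodromy preserves an annular neighborhood of the curve $u$ and
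exchanges its two boundary circles. It acts as an involution on the
complementary pair of pants. Thus $N_\phi=J\cup C$, where $C$ is a cable
space with an exceptional fiber of order $2$, and the boundary circles of
the annulus give the slope $u$ on $\partial J$. Let $h$ be the regular fiber
of $C$. For $k=0$ we have $h=f$ on $\partial J$. The $k$ twists change the
gluing, so that $h=f+ku$ for a suitable orientation of $u$.

On $\partial N_\phi$ we have $\Delta(h,\partial T)=2$. Hence
$s=(dh\pm\partial T)/2$ is a slope with $\Delta(s,\partial T)=d$ and
$\Delta(s,h)=1$, and $C(s)$ is a solid torus. The pair of pants shows that
$\partial T$ is homologous in $C$ to $2u$, up to sign. So the meridian of
$C(s)$ is $dh\pm2u=df+(kd\pm2)u$, and both signs occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}(2) and (3)]
Removing an exceptional fiber of order $2$ from $S^2(2,2,3)$ or $S^2(2,2,4)$
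leaves $D^2(2,3)$ or $D^2(2,4)$. The order of the first homology of the
closed manifold is divisible by $4$, so $d\geq2$ by \eqref{order}. Theorem
\ref{bundle} gives (2).

For (3), write $n=kd\pm2$. Then $k\neq0$ because $n\geq3$, so
$-\tau_u^k\neq\pm I$. Apply Lemma \ref{prism} and Theorem \ref{bundle}.
\end{proof}

\section{Tetrahedral, octahedral and icosahedral Dehn fillings}

In this section we treat the remaining three types together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=S^2(2,3,n)$ with $n\in\{3,4,5\}$. Removing an exceptional fiber of
order $n$ leaves $D^2(2,3)$, so $Y=N_\phi(s)$ with $\phi$ of order $6$. By
\eqref{order}, $\Delta(s,\partial T)=|H_1(Y)|$. The Poincar\'e sphere is the
only homology sphere among these manifolds, so $(1)\Rightarrow(2)$ follows
from Theorem \ref{bundle}. The implication $(2)\Rightarrow(3)$ is trivial,
and $(3)\Rightarrow(1)$ follows from Theorem \ref{poincare}.
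\end{proof}

\section{The Poincar\'e homology sphere}

In this section we prove Theorem \ref{poincare}. The knot turns out to be
fibered. We use the fibration twice, first to restrict the fundamental group
of the surgery, and then to put a tight contact structure on it.

Floer homology has $\Z_2$ coefficients, $d(\cdot)$ is the correction term,
and $c(\xi)$ is the contact invariant. Recall from \cite{OS3} that
$c(\xi)\neq0$ implies that $\xi$ is tight, and that Stein fillable
structures have $c(\xi)\neq0$. For a contact structure $\xi$ on a rational
homology sphere $N$, the class $c(\xi)\in\widehat{HF}(-N,\s_\xi)$ has degree
$-d_3(\xi)-\frac12$. Thus, if $N$ is an $L$-space and $c(\xi)\neq0$, then
\begin{equation}\label{delta}
\delta(\xi):=4d(N,\s_\xi)=4d_3(\xi)+2.
\end{equation}
In particular $\delta(\xi)=c_1(X)^2+b_2(X)$ if $X$ is a negative definite
Stein plumbing of spheres that fills $\xi$.

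Let $\PS$ be the Poincar\'e sphere, oriented as the boundary of the negative
definite $E_8$ plumbing, so that $d(\PS)=2$. Let $K\subset Y=\pm\PS$ be a
hyperbolic knot of genus $g$, with exterior $M$ and meridian $\mu$. Suppose
that $Y'=M(p)$ is a reducible $L$-space. The slope $p$ is an integer by
\cite{BGZ}, and we orient $Y$ so that $p>0$.

Let $W$ be the trace of the surgery and $\sigma$ a generator of $H_2(W)$.
For $j\equiv p\pmod2$, let $\s_j$ be the restriction to $Y'$ of the
spin$^c$ structure on $W$ whose Chern class takes the value $j$ on $\sigma$.
It depends only on $j$ modulo $2p$, and $c_1(\s_j)$ is dual to $j[\mu]$ for
a suitable orientation of $\mu$.

We use the standard facts on $L$-space surgeries \cite{OS1,OS2,OS5,Ni}. They
hold in any $L$-space homology sphere; see \cite{Ta} and
\cite[Sections 1.3 and 2.1]{C1}. The knot $K$ is fibered, $p\geq2g-1$, and
every slope at least $p$ gives an $L$-space. The torsion coefficients $t_i$
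of $K$ satisfy $t_i-t_{i+1}\in\{0,1\}$ for $i\geq0$, and $t_i=0$ exactly
when $i\geq g$. Finally,
\begin{equation}\label{dformula}
d(Y',\s_j)=d(Y)+\frac{j^2-p}{4p}-2t_{(p-|j|)/2},\qquad |j|\leq p.
\end{equation}

By Matignon and Sayari \cite[Theorem 1.1]{MS}, either $p\leq2g-1$, or some
essential sphere in $Y'$ meets the core of the filling exactly twice. The
second case would give an essential annulus in $M$. Hence
\[
p=2g-1.
\]
In particular $p$ is odd, so spin$^c$ structures on $Y'$ are determined by
their Chern classes. Every $t_i$ that appears in \eqref{dformula} is at
least $1$, and it equals $1$ when $j=\pm1$.

\begin{lemma}\label{two}
$Y'=L\#Z$, where $L$ is a lens space of order $a$, $Z$ is prime with
$|H_1(Z)|=b$, and $3\leq a<b$.
\end{lemma}

\begin{proof}
Write $G=\pi_1(Y')=G_1*\dots*G_m$ according to the prime decomposition, with
$m\geq2$. Let $a_i=|G_i/G_i'|$, where a prime denotes the commutator
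subgroup. The $a_i$ are odd and pairwise coprime, and their product is $p$.
Let $\rho_i$ be the rank of $G_i'$. A lens space summand has $\rho_i=0$ and
$a_i\geq3$. Every other summand has $\rho_i\geq2$. Indeed, a prime rational
homology sphere with cyclic $G_i'$ is of cyclic or dihedral type, and the
latter has even $a_i$.

The commutator subgroup of $\pi_1(M)$ is the fundamental group of the fiber,
and it maps onto $G'$. So $G'$ has rank at most $2g=p+1$. On the other hand,
$G'$ has index $p$ in $G$. By the Kurosh theorem it is the free product of
$p/a_i$ copies of $G_i'$ for each $i$, and a free group of rank
$1+p(m-1-\sum1/a_i)$. Grushko's theorem now gives
\[
\sum_{i=1}^m\Bigl(1+\frac{\rho_i-1}{a_i}\Bigr)\leq2.
\]
A lens space contributes $1-1/a_i\geq2/3$ to this sum. Any other summand
contributes at least $1+1/a_i$. Since $\frac23+\frac45+\frac67>2$, it
follows that $m=2$ and that some summand $L$ is a lens space. If the other
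summand $Z$ is not a lens space, the inequality gives $1/b\leq1/a$. If it is
a lens space, we label the two so that $a\leq b$. Finally $a\neq b$ because
they are coprime.
\end{proof}

The next lemma adapts an argument of Ozsv\'ath and Szab\'o \cite{OS2};
compare \cite[Corollary 1.1]{HP}. A knot is \emph{rationally fibered} if its
exterior fibers with a rational Seifert surface as fiber.

\begin{lemma}\label{tight}
Let $K_0$ be a rationally fibered knot in an $L$-space $N$. Suppose that all
sufficiently large positive framings on $K_0$ give $L$-spaces. Then the
contact structure $\xi$ supported by the rational open book of $K_0$ has
$c(\xi)\neq0$.
\end{lemma}

\begin{proof}
By Hedden and Plamenevskaya \cite[Theorem 1.1]{HP}, the bottom term of the
knot filtration on $\widehat{CF}(-N)$ has homology of rank one, and its
generator maps to $c(\xi)$. Dually, the knot Floer homology of $(N,K_0)$ has
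a single generator $x$ in top Alexander grading, and $c(\xi)\neq0$ exactly
when $x$ is the leading term of a cycle in $\widehat{CF}(N)$. Suppose that
it is not.

Let $C$ be a reduced model of $CFK^\infty$ in the spin$^c$ structure of $x$,
with $x$ placed at $(i,j)=(0,0)$. The homology of $C\{i=0\}$ has rank one,
so that of $C\{i=0,\ j\leq-1\}$ has rank two. The latter complex is the
quotient of $A=C\{\max(i,j+1)=0\}$ by the subcomplex spanned by $Ux$. If $y$
is a cycle in this quotient, then the part of $\partial y$ in $C\{i=-1\}$ is
a cycle there, so it does not involve $Ux$. The connecting homomorphism
therefore vanishes, and $H_*(A)$ has rank three. By the large surgery
formula \cite[Theorem 4.1]{OS5}, $H_*(A)$ is $\widehat{HF}$ of a large
surgery in one spin$^c$ structure. This is a contradiction.
\end{proof}

\begin{lemma}\label{xi}
We have $Y=\PS$. There is a contact structure $\xi$ on $-Y'$ with
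$c(\xi)\neq0$, $\s_\xi=\s_{\pm1}$ and $\delta(\xi)=1-1/p$.
\end{lemma}

\begin{proof}
Lemma \ref{tight} applied to $K$ gives a tight contact structure on $Y$.
There is none on $-\PS$ \cite{EH}, so $Y=\PS$. This step is due to Tange
\cite{Ta}.

The core $K^*\subset Y'$ of the filling is rationally fibered. Its large
negative framings are the slopes $p+1/n$ on $\partial M$, and these give
$L$-spaces. So Lemma \ref{tight} applies to $K^*\subset-Y'$. Let $\xi$ be
the resulting contact structure.

A Reeb field of $\xi$ is tangent to $K^*$ and transverse to the pages. It
identifies $\xi|_M$ with the tangent bundle of the pages. Take the radial
section of $\xi$ near $K^*$ and extend it generically over $M$. Its zero set
consists of $K^*$ and a $1$-cycle in $M$. By the Poincar\'e--Hopf theorem
this cycle meets a page algebraically $\pm(2g-1)=\pm p$ times. It is
therefore homologous to $\pm p\mu$, which vanishes in $H_1(Y')$. Since $K^*$
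is homologous to $\pm\mu$, we get $\s_\xi=\s_{\pm1}$. The value of
$\delta(\xi)=-4d(Y',\s_{\pm1})$ follows from \eqref{dformula}.
\end{proof}

By \cite{Co}, $\xi$ is a connected sum of contact structures $\xi_L$ on $-L$
and $\xi_Z$ on $-Z$. Both have non-zero invariant, since
$c(\xi)=c(\xi_L)\otimes c(\xi_Z)$. Moreover
\begin{equation}\label{sum}
\delta(\xi_L)+\delta(\xi_Z)=1-1/p.
\end{equation}
A contact structure is \emph{planar} if it is supported by an open book with
planar pages. The following two lemmas are the remaining steps.

\begin{lemma}\label{notplanar}
$\xi_Z$ is not planar.
\end{lemma}

\begin{lemma}\label{isplanar}
If $\pi_1(Z)$ is finite, then $\xi_Z$ is planar.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{poincare}]
Combine Lemmas \ref{two}, \ref{notplanar} and \ref{isplanar}.
\end{proof}

For Lemma \ref{notplanar} we need a $4$-manifold associated with a planar
open book. Capping off a planar open book goes back to Etnyre \cite{Et}; see
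also \cite{OSS}. We do not assume that the contact structure is fillable.

\begin{lemma}\label{cap}
Let $\eta$ be a planar contact structure on an $L$-space $N$, with
$c(\eta)\neq0$. Then $-N$ bounds a simply connected negative definite
$4$-manifold $X$, with a characteristic class $z\in H^2(X)$, such that
\begin{itemize}
\item[(1)] $z$ restricts to $c_1(\eta)$, and $z^2+b_2(X)=-\delta(\eta)$;
\item[(2)] $H_2(X;\Q)$ is spanned by integral classes $\gamma$ with
$\langle z,\gamma\rangle=-\gamma\cdot\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the page be a disk with $k$ holes. Write the monodromy as
$\tau_{C_1}^{\epsilon_1}\cdots\tau_{C_n}^{\epsilon_n}$, where
$\epsilon_j=\pm1$ and each $C_j$ is oriented counterclockwise and encloses a
non-empty set $A_j$ of holes. Let $q$ be the number of negative
$\epsilon_j$. Let $X'$ be the corresponding achiral Lefschetz fibration.
Then $\partial X'=N$ and $b_1(X')=0$.

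Cap off the holes by attaching $2$-handles along the $k$ inner binding
components with the page framing. The result is a $4$-ball with $2$-handles
attached along an unlink $C_1,\dots,C_n$, with framings $-\epsilon_j$. Close
it with a $4$-ball to get a manifold $V$. Then $H_2(V)$ has an orthogonal
basis $e_j$ with $e_j\cdot e_j=-\epsilon_j$. Put
$X=V-\operatorname{int}X'$. This is a $4$-ball with $k$ $2$-handles, and
$\partial X=-N$.

Baldwin \cite[Theorem 1.2]{Bal} showed that the cobordism which caps off one
binding component, turned upside down and given a suitable spin$^c$
structure, sends the contact invariant in $HF^+$ of the capped open book to
that of the original. Hence $c^+(\eta)$ is a sum of images of the bottom
generator of $HF^+(S^3)$ under maps induced by $X$. We have
$c^+(\eta)\neq0$, because $\widehat{HF}$ injects into $HF^+$ for an
$L$-space. If $b_2^+(X)>0$, then $X$ induces zero on $HF^\infty$
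\cite[Lemma 8.2]{OS4}, and so kills this generator. Therefore $X$ is
negative definite, and $b_2^+(X')=q$.

Let $\bar z\in H^2(V)$ take the value $1$ on every $e_j$. Let $z$ and $z'$
be its restrictions to $X$ and $X'$. Each $C_j$ has rotation number $1$ with
respect to the trivialization of the page that comes from the plane. So, by
\cite{DGS,EF}, $z'$ restricts to $c_1(\eta)$ and
\[
4d_3(\eta)=z'^2-3\operatorname{sign}(X')-2\chi(X')+4q.
\]
Here $\chi(X')=1+b_2(X')$ and $\operatorname{sign}(X')=2q-b_2(X')$. With
\eqref{delta} this gives $\delta(\eta)=z'^2-\operatorname{sign}(X')$. Since
\[
z^2+z'^2=\bar z^2=\operatorname{sign}(V)=\operatorname{sign}(X')-b_2(X),
\]
we obtain (1).

The subgroup $H_2(X')\subset H_2(V)$ consists of the classes $\sum x_je_j$
such that $\sum_{j:\,i\in A_j}x_j=0$ for every hole $i$. Its orthogonal
complement is $H_2(X)$. So $H_2(X;\Q)$ is spanned by the classes
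$\gamma_i=\sum_{j:\,i\in A_j}\epsilon_je_j$. These satisfy
$\langle z,\gamma_i\rangle=\sum_{j:\,i\in A_j}\epsilon_j
=-\gamma_i\cdot\gamma_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{notplanar}]
Every tight contact structure on a lens space is planar \cite{Sc}, so
$\xi_L$ is planar. Suppose that $\xi_Z$ is planar too. Let $X_L$ and $X_Z$
be given by Lemma \ref{cap}, and put $X=X_L\natural X_Z$, so that
$\partial X=Y'$. Following \cite{Gr,C1}, form the negative definite manifold
$X\cup(-W)$, whose boundary is $\PS$.

Let $\Lambda$ be its second homology with the intersection form negated.
This is a positive definite unimodular lattice of rank $n=b_2(X)+1$. In it,
$|\sigma|^2=p$ and $\sigma^\perp=\Lambda_L\oplus\Lambda_Z$, where
$\Lambda_L=H_2(X_L)$ and $\Lambda_Z=H_2(X_Z)$ have determinants $a$ and $b$.

\begin{claim}
$\Lambda\cong\Z^n$.
\end{claim}

\begin{proof}
Let $w\in\Lambda$ be a characteristic vector of least norm, and put
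$j=w\cdot\sigma$. Comparing $w$ with $w\pm2\sigma$ shows that $|j|\leq p$.
The restriction of $w$ to $X$ has norm $|w|^2-j^2/p$. The inequality
$c_1^2+b_2\leq4d$ for negative definite manifolds \cite[Theorem 9.6]{OS1}
and \eqref{dformula} give
\[
(n-1)-\Bigl(|w|^2-\frac{j^2}{p}\Bigr)\leq8+\frac{j^2}{p}-1-8t_{(p-|j|)/2}.
\]
Since $t_{(p-|j|)/2}\geq1$, we get $|w|^2\geq n$. By Elkies \cite{El}, the
only positive definite unimodular lattice of rank $n$ with no characteristic
vector of norm less than $n$ is $\Z^n$.
\end{proof}

The classes from Lemma \ref{cap} define a spin$^c$ structure on $X$ that
restricts to $\s_\xi=\s_{\pm1}$. Extend it over $-W$ so that its Chern class
takes the value $\pm1$ on $\sigma$. This gives a characteristic vector
$w\in\Z^n$. By Lemma \ref{cap}(1) and \eqref{sum},
\[
|w|^2=(n-1)+\Bigl(1-\frac1p\Bigr)+\frac1p=n.
\]
So every coordinate $w_i$ is $\pm1$.

By Lemma \ref{cap}(2), each of $\Lambda_L$ and $\Lambda_Z$ is rationally
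spanned by vectors $\gamma$ with $w\cdot\gamma=|\gamma|^2$. For such a
vector $\sum\gamma_i(\gamma_i-w_i)=0$. Every term of this sum is
non-negative, so $\gamma_i\in\{0,w_i\}$ for all $i$. Two orthogonal vectors
of this form have disjoint supports. Hence the sets $I_L$ and $I_Z$ of
coordinates used by $\Lambda_L$ and $\Lambda_Z$ are disjoint.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. If $\sigma$
vanished on $I_L$, then $\Lambda_L$ would be the span of the $\mathbf e_i$
with $i\in I_L$, contradicting $a>1$. So $\sigma_i\neq0$ for some
$i\in I_L$, and likewise $\sigma_l\neq0$ for some $l\in I_Z$. The vector
$\sigma_l\mathbf e_i-\sigma_i\mathbf e_l$ lies in
$\Lambda_L\oplus\Lambda_Z$. Its component in $\Lambda_L$ must be
$\sigma_l\mathbf e_i$, which is not orthogonal to $\sigma$. This is a
contradiction.
\end{proof}

For Lemma \ref{isplanar} we first bound the contribution of the lens space
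to \eqref{sum}.

\begin{lemma}\label{lens}
$\delta(\xi_L)>1/2$.
\end{lemma}

\begin{proof}
For odd $j$ put $U(j)=d(Y',\s_{j+2})-d(Y',\s_j)$. By \eqref{dformula},
\[
U(j)\equiv(j+1)/p\pmod2\qquad\text{and}\qquad|U(j)|<2.
\]
For the second statement, note that $U(j)$ is $(j+1)/p$ or $(j+1)/p-2$ when
$1\leq j\leq p-2$, and that $U(-2-j)=-U(j)$.

Correction terms are additive under connected sum. So $U=U_L+U_Z$, where
$U_L(j)$ depends only on $j$ modulo $2a$, and $U_Z(j)$ only on $j$ modulo
$2b$. By conjugation symmetry, each of these functions vanishes at $j=-1$
and has a set of values symmetric about $0$. Replacing $j$ by $j+2a$ changes
$U_Z$ by $2/b$ modulo $2$. So $U_Z$ takes $b$ distinct values, all in
$\frac2b\Z$, and $\max U_Z\geq(b-1)/b$. In the same way $U_L$ takes its
values in $\frac2a\Z$. The Chinese remainder theorem gives
$\max U_L+\max U_Z=\max U<2$. Thus $\max U_L<1+1/b<(a+1)/a$. Since $a$ is
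odd, $\max U_L\leq(a-1)/a$.

Let $x\in H_1(L)$ be the component of $[\mu]$. It is a generator, and it is
dual to $\pm c_1(\xi_L)$. Ni and Wu \cite{NW} showed that a minimal rational
Seifert surface $F$ of the simple knot in the class $x$ satisfies
\[
1-\chi(F)/a=\max_{\s}\bigl(d(L,\s+PD(x))-d(L,\s)\bigr).
\]
The right side is $\max U_L$, so $F$ is a disk. Hence $x$ is the class of a
core of a Heegaard solid torus.

We may therefore present $-L$ as the boundary of a linear plumbing with
weights $-n_1,\dots,-n_k\leq-2$, in such a way that $x=\pm\mu_1$, where
$\mu_i$ is the meridian of the $i$th unknot. By the classification of tight
structures on lens spaces \cite{Ho}, $\xi_L$ comes from a Stein structure on
this plumbing. Its rotation numbers satisfy $|r_i|\leq n_i-2$, and
$c_1(\xi_L)$ is dual to $\sum r_i\mu_i$. We have $\mu_i=m_i\mu_1$, where
$m_0=0$, $m_1=1$ and $m_{i+1}=n_im_i-m_{i-1}$. The $m_i$ increase, and
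$m_{k+1}=a$. The recursion gives
\[
\sum_{i\leq l}(n_i-2)m_i=m_{l+1}-m_l-1.
\]
Taking $l=k$ shows that $|\sum r_im_i|\leq a-2$. As this sum is $\pm1$
modulo $a$, it equals $\pm1$. Let $l$ be the last index with $r_l\neq0$. If
$l\geq2$, then
\[
\Bigl|\sum r_im_i\Bigr|\geq m_l-(m_l-m_{l-1}-1)\geq2,
\]
which is impossible. So $(r_i)=(\pm1,0,\dots,0)$ and $n_1\geq3$. Writing
$[n_1,\dots,n_k]$ for the negative continued fraction, which exceeds
$n_1-1\geq2$, we conclude that
\[
\delta(\xi_L)=k-\frac1{[n_1,\dots,n_k]}>\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{isplanar}]
If $Z$ is a lens space, this follows from \cite{Sc}. Otherwise, since $b$ is
odd, $Z$ is of tetrahedral or icosahedral type. Then $-Z$ bounds a
star-shaped plumbing with a central weight $e_0$ and three legs with weights
at most $-2$. The legs are given by the continued fractions of
$\alpha_i/\omega_i>1$, where $(\alpha_1,\alpha_2,\alpha_3)$ is $(2,3,3)$ or
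$(2,3,5)$.

Every tight structure on a small Seifert fibered space with $e_0\leq-3$ is
planar \cite{Sc,Wu}. Every contact structure on a small Seifert fibered
$L$-space with $e_0\geq-1$ is planar \cite{LS}. It remains to rule out
$e_0=-2$.

In that case put $e=2-\sum\omega_i/\alpha_i$. Then $0<e<1$, so the plumbing
is negative definite. Ghiggini \cite{Gh} showed that on a small Seifert
fibered $L$-space with $e_0=-2$, every tight structure comes from a Stein
structure on this plumbing. Let $Q$ be the negative of the intersection
matrix, and let $r$ be the vector of rotation numbers for $\xi_Z$. Then
$|r_v|\leq\kappa_v:=Q_{vv}-2$ at each vertex $v$. The entries of $Q^{-1}$
are positive, so
\[
\delta(\xi_Z)=\operatorname{rank}Q-r^TQ^{-1}r
\geq\operatorname{rank}Q-\kappa^TQ^{-1}\kappa.
\]
Let $Q_i$ and $\kappa_i$ be the restrictions of $Q$ and $\kappa$ to the
$i$th leg. The entry of $Q_i^{-1}\kappa_i$ next to the center is
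$y_i=1-(\omega_i+1)/\alpha_i\geq0$. Taking the Schur complement at the
center gives
\[
\kappa^TQ^{-1}\kappa=\sum_i\kappa_i^TQ_i^{-1}\kappa_i
+\frac{(y_1+y_2+y_3)^2}{e}.
\]
The last term is less than $1$, because
$\sum y_i=e-(\sum1/\alpha_i-1)<e<1$. Hence $\delta(\xi_Z)>\sum\lambda_i$,
where $\lambda_i=\operatorname{rank}Q_i-\kappa_i^TQ_i^{-1}\kappa_i$. The
possible legs give the following values.
\[
\begin{array}{c|c|cc|cccc}
\text{leg}&[2]&[3]&[2,2]&[5]&[3,2]&[2,3]&[2,2,2,2]\\ \hline
\lambda_i&1&2/3&2&-4/5&8/5&8/5&4
\end{array}
\]
Thus $\delta(\xi_Z)>1+\frac23-\frac45=\frac{13}{15}$. Together with Lemma
\ref{lens}, this contradicts \eqref{sum}.
\end{proof}

\end{document}
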